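\documentclass[11pt]{amsart}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[A short proof of the spread-out limit]{A short proof of the spread-out limit for percolation on transitive graphs of polynomial growth}
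\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spanos and Tointon proved that $p_c(G_r)\deg(G_r)\to1$ as $r\to\infty$, where $G_r$ is obtained from a vertex-transitive graph $G$ of superlinear polynomial growth by joining all pairs of vertices within distance $r$. We give a short proof of their theorem. It uses only two standard properties of $G$: the volume of a ball is comparable to a power of its radius, and there is a Lipschitz map $\Z^2\to G$ with bounded fibres. The rest consists of a branching process estimate, a count of sprinkled edges and a Peierls argument. The proof also gives a polynomial rate of convergence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Counting self-avoiding paths shows that the critical probability for Bernoulli bond percolation on a graph $G$ of maximum degree $\deg(G)$ obeys
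\begin{equation}\label{eq:lower}
p_c(G)\ge\frac1{\deg(G)-1}.
\end{equation}
This bound is often asymptotically sharp when the degree is large. Kesten \cite{Kesten} proved that this is so for $\Z^d$ as $d\to\infty$. Penrose \cite{Penrose} proved it for $\Z^d$ with $d\ge2$ fixed, when all pairs of points within distance $r$ in a given norm are joined and $r\to\infty$. Bollob\'as, Janson and Riordan \cite{BJR} later gave a second proof of Penrose's theorem.

Spanos and Tointon \cite{ST} carried this result over to transitive graphs of polynomial growth. Let $G=(V,E)$ be a connected vertex-transitive graph with graph distance $d_G$, and let $\beta_G(r)$ be the number of vertices in a closed ball of radius $r$. The growth of $G$ is \emph{polynomial} if $\beta_G(r)=O(r^d)$ for some $d$, and \emph{superlinear} if $\beta_G(r)/r\to\infty$. The \emph{spread-out graph} $G_r$ has vertex set $V$ and an edge $uv$ whenever $0<d_G(u,v)\le r$, so its degree is $\beta_G(r)-1$.

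\begin{theorem}[Spanos--Tointon]\label{thm:pc}
If $G$ is a transitive graph of superlinear polynomial growth, then
\[
p_c(G_r)=\frac{1+o(1)}{\beta_G(r)}\qquad\text{as }r\to\infty.
\]
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{thm:pc}. The same proof shows that the error term is $O(r^{-1/21})$; see Remark \ref{rem:rate}.

The only earlier proof we know is the one in \cite{ST}, which adapts \cite{BJR}. It first transfers the problem to a torsion-free nilpotent group, using Trofimov's structure theorem and two couplings. It then passes to the asymptotic cone of that group, using work of Pansu \cite{Pansu} and of Breuillard and Le Donne \cite{BrL}, and shows that the rescaled counting measures converge to Haar measure. This allows the theory of inhomogeneous random graphs \cite{BJR2} to supply local giant components, which are glued together using the theorem of Liggett, Schonmann and Stacey \cite{LSS}.

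Of these ingredients we keep only the structure theorem, and we use it only to obtain the two properties named in the abstract. The percolation argument takes place on $G$ itself. It involves no scaling limit and no giant component, and it quotes no theorem about percolation or random graphs.

Theorem \ref{thm:pc} was motivated in part by Georgakopoulos's percolation dimension \cite{pdim}, and in part by the conjecture of Easo and Hutchcroft \cite[Conjecture 7.3]{EH} that $p_c\deg$ is bounded by a universal constant on transitive graphs of superlinear growth. That conjecture has since been proved by Hartarsky, Severo and Teixeira \cite{HST}. Their theorem does not give the constant $1$, which is false in that generality \cite[Figure 5]{EH}. Liu and Xiang \cite{LX} have determined the percolation dimension of every finitely generated group by constructing long-range models with thresholds close to $1$. Their models are infinite mixtures of kernels, and do not cover a single $G_r$.

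\subsection{Organization of the paper}
Section \ref{sec:setting} outlines the argument and credits the ideas it borrows. Section \ref{sec:prelim} records the geometric facts we need. Section \ref{sec:local} proves a local estimate, and Section \ref{sec:renorm} deduces the theorem from it.

\section{Main result and setting}\label{sec:setting}
From now on $G$ is as in Theorem \ref{thm:pc}. We write $\beta=\beta_G$, and $B(x,t)$ for the closed ball of real radius $t$ about $x$. As in \cite{ST}, let $G_{r,\lambda}$ be the random subgraph of $G_r$ that keeps each edge independently with probability $\lambda/\beta(r)$. The lower bound in Theorem \ref{thm:pc} follows from \eqref{eq:lower}, so the following is what has to be proved.

\begin{theorem}\label{thm:main}
For each $\lambda>1$ and all sufficiently large $r$, the graph $G_{r,\lambda}$ almost surely has an infinite component.
\end{theorem}

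The proof has a local stage and a global stage.

\subsection{Local existence and uniqueness}
In $L$ steps, a cluster of $G_{r,\lambda}$ can grow to a size exponential in $L$, while it stays in a ball whose volume is only $O(L^d)$ times $\beta(r)$. Hence the number of such large clusters near a given point is a tiny fraction of $\beta(r)$. We then sprinkle some extra edges. Each new edge between two different large clusters reduces their number by one, and this forces almost all pairs of nearby vertices in large clusters to end up connected. To replace `almost all' by `all', we look only at a sparse random sample of these vertices, which we call \emph{hubs}.

Growing clusters by comparison with a branching process and then merging them by sprinkling is the scheme of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}; it is also used in \cite{LX}. The count by which we carry out the merging is the one in the sampling lemma of Karger, Klein and Tarjan \cite{KKT} for minimum spanning trees. The random sample is a `ghost field', used in a similar spirit in Hutchcroft's two-ghost inequality \cite{Hutchcroft}.

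\subsection{Renormalization argument}
We call a vertex good if there is a hub near it and all hubs near it are locally connected to each other. We find an infinite chain of good vertices by Peierls' argument in a copy of $\Z^2$, counting contours on a net of mesh proportional to $r$. Nets were used for renormalization on these graphs by Contreras, Martineau and Tassion \cite{CMT}, and a subgroup isomorphic to $\Z^2$ also appears in \cite{ST}. There the subgroup has to be chosen to fit the scale and the asymptotic cone. Here any fixed copy will do, however distorted.

\section{Preliminaries on graphs of polynomial growth}\label{sec:prelim}
We quote two classical theorems. Trofimov's theorem \cite{Trofimov}, which rests on Gromov's \cite{Gromov}, says that $V$ has an $\Aut(G)$-invariant partition into finite blocks such that the group induced by $\Aut(G)$ on the quotient graph is finitely generated and virtually nilpotent, and has finite vertex stabilizers. The theorem of Bass and Guivarc'h \cite{Bass,Guivarch} says that in a finitely generated nilpotent group the ball of radius $t\ge1$ has size within constant factors of $t^d$, for some integer $d$.

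Two sites $z,z'\in\Z^2$ are \emph{$*$-adjacent} if $\|z-z'\|_\infty=1$.

\begin{lemma}\label{lem:geometry}
There are an integer $d\ge2$ and a constant $C\ge1$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $C^{-1}t^d\le\beta(t)\le Ct^d$ for all $t\ge1$.
\item There is a map $\phi:\Z^2\to V$ that is at most $C$-to-one and satisfies $d_G(\phi(z),\phi(z'))\le C$ whenever $z$ and $z'$ are $*$-adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
The group in Trofimov's theorem is quasi-isometric to the quotient graph by the \v{S}varc--Milnor lemma, and hence to $G$. Like every finitely generated virtually nilpotent group, it has a finitely generated torsion-free nilpotent subgroup $N$ of finite index. So there is a quasi-isometry from a Cayley graph of $N$ to $G$. As both graphs have bounded degree, this map is Lipschitz, has bounded fibres and transfers the Bass--Guivarc'h estimate to $G$. This gives (i), with $d\ge2$ because the growth is superlinear.

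For (ii) it is now enough to find a subgroup of $N$ isomorphic to $\Z^2$, since the inclusion of this subgroup is Lipschitz. If $N$ is abelian then $N\cong\Z^d$. Otherwise, take a non-central element $a$ of the second centre of $N$, and an element $b$ with $c=[a,b]\ne1$. Then $c$ is central. If $a^ic^j=1$ then $a^i$ is central, so $c^i=[a^i,b]=1$. As $N$ is torsion-free, this gives $i=0$ and then $j=0$. Thus $\langle a,c\rangle\cong\Z^2$.
\end{proof}

We also use the usual planar fact behind Peierls' argument (see e.g.\ \cite{Timar}). The \emph{exterior boundary} of a finite set $F\subset\Z^2$ consists of the sites outside $F$ that have a nearest neighbour in $F$ and can be joined to infinity by a nearest-neighbour path avoiding $F$.

\begin{proposition}\label{prop:planar}
The exterior boundary of a finite nearest-neighbour connected subset of $\Z^2$ is $*$-connected.
\end{proposition}

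\section{Local existence and uniqueness}\label{sec:local}
Given $\eps\in(0,1]$, an integer $k\ge2$ and a scale $r$, set
\[
n=\beta(r),\qquad L=\left\lceil\frac{\log(2k^3)}{\log(1+\eps)}\right\rceil,\qquad R=(L+1)r,\qquad \Delta=\frac{\beta(6R)}{\beta(r/20)}.
\]
In this section and the next we assume that
\begin{equation}\label{eq:param}
\eps k\ge20\Delta^4,\qquad \eps\beta(r/4)\ge3k^4,\qquad r\ge20C.
\end{equation}
\emph{For each fixed $\eps$ there is a $k$ such that \eqref{eq:param} holds for all large $r$.} Indeed, Lemma \ref{lem:geometry}(i) gives
\begin{equation}\label{eq:Delta}
\Delta\le C^2\bigl(120(L+1)\bigr)^d\qquad\text{for all }r\ge20.
\end{equation}
The right-hand side does not depend on $r$ and is $O((\log k)^d)$. So the first condition holds once $k$ is large, and the other two then hold once $r$ is large.

We use three independent sources of randomness:
\begin{itemize}
\item a bond percolation $\omega$ on $G_r$ with parameter $(1+2\eps)/n$;
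\item a bond percolation $\omega'$ on $G_r$ with parameter $\eps/n$;
\item a \emph{mark} on each vertex, present independently with probability $2k/\beta(r/4)$.
\end{itemize}
All three parameters are less than $1$ by \eqref{eq:param}.

\begin{definition}
A vertex $v$ is \emph{rich} if at least $k^3$ vertices, counting $v$ itself, can be reached from $v$ by paths in $\omega$ with at most $L$ edges. A \emph{hub} is a vertex that is both rich and marked. A vertex $x$ is \emph{good} if
\begin{enumerate}[label=(\alph*)]
\item $B(x,r/4)$ contains a hub, and
\item any two hubs in $B(x,r/2)$ are joined by a path in $\omega\cup\omega'$ that stays in $B(x,R)$.
\end{enumerate}
Otherwise $x$ is \emph{bad}.
\end{definition}

A path of at most $L$ edges of $G_r$ that starts in $B(x,r/2)$ stays in $B(x,R)$. Whether $x$ is good therefore depends only on the marks and edges inside $B(x,R)$.

\begin{proposition}\label{prop:local}
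Each vertex $x$ is bad with probability at most $1/(2\Delta^2)$.
\end{proposition}

This follows by adding the bounds in the next two lemmas, since their sum is at most $10\Delta^2/(\eps k)$ and $\eps k\ge20\Delta^4$.

\begin{lemma}\label{lem:existence}
Condition \textup{(a)} fails with probability at most $6/(\eps k)$.
\end{lemma}

\begin{proof}
The number of marks in $B(x,r/4)$ has mean $2k$ and variance at most $2k$. By Chebyshev's inequality it is less than $k$ with probability at most $2/k$. As the marks are independent of $\omega$, it suffices to show that a fixed set $A$ of $k$ vertices contains a rich vertex with probability at least $1-4/(\eps k)$.

Explore $\omega$ breadth-first for $L$ generations. Initially the vertices of $A$ are \emph{found}, and form generation $0$. To process a found vertex $v$, choose $n-k^4$ of its neighbours in $G_r$ that have not yet been found, and reveal the edges from $v$ to them. The other endpoints of the open edges among these are now found, and are the children of $v$. Stop as soon as at least $k^4$ vertices have been found; until then, there are always enough neighbours to choose from.

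No edge is revealed twice. So, until it is stopped, the exploration agrees with a Galton--Watson process $(Z_i)$ with $Z_0=k$ and offspring distribution $\mathrm{Bin}(n-k^4,(1+2\eps)/n)$. By \eqref{eq:param}, this distribution has mean $\mu\ge(1-\eps/3)(1+2\eps)\ge1+\eps$. Its variance $\sigma^2$ is at most $\mu$. Hence
\[
\Exp Z_L=k\mu^L\ge2k^4,\qquad
\operatorname{Var}Z_L=k\sigma^2\mu^{L-1}\,\frac{\mu^L-1}{\mu-1}\le\frac{(\Exp Z_L)^2}{\eps k},
\]
and Chebyshev's inequality gives $\Prob(Z_L<k^4)\le4/(\eps k)$. If $Z_L\ge k^4$ then the exploration finds at least $k^4$ vertices. At least $k^3$ of them descend from the same vertex of $A$, and that vertex is rich.
\end{proof}

\begin{lemma}\label{lem:uniqueness}
Condition \textup{(b)} fails with probability at most $4\Delta^2/(\eps k)$.
\end{lemma}

\begin{proof}
Condition on $\omega$. Let $U$ be the set of rich vertices in $B(x,r/2)$, and let $H$ be the restriction of $\omega$ to $B(x,R)$. Every component of $H$ that meets $U$ has at least $k^3$ vertices, so there are at most $\beta(R)/k^3$ such components.

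Every pair of vertices of $U$ is an edge of $G_r$. Go through these pairs in a fixed order, adding each one to $H$ if it is open in $\omega'$. Call a pair \emph{useful} if its vertices lie in different components of $H$ just before its turn. This depends only on the earlier pairs, so a useful pair is open with conditional probability $\eps/n$. Each open useful pair reduces the number of components meeting $U$ by one. Therefore
\[
\frac\eps n\,\Exp\,\#\{\text{useful pairs}\}=\Exp\,\#\{\text{open useful pairs}\}\le\frac{\beta(R)}{k^3}.
\]
Two hubs violating (b) form a useful pair with both vertices marked. The marks are independent of $(\omega,\omega')$, so the probability that such a pair exists is at most
\[
\left(\frac{2k}{\beta(r/4)}\right)^2\frac{n\,\beta(R)}{\eps k^3}
=\frac4{\eps k}\cdot\frac{\beta(r)\beta(R)}{\beta(r/4)^2}\le\frac{4\Delta^2}{\eps k}.\qedhere
\]
\end{proof}

\section{Renormalization}\label{sec:renorm}

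\begin{proposition}\label{prop:global}
If \eqref{eq:param} holds then $\omega\cup\omega'$ almost surely has an infinite component.
\end{proposition}

\begin{proof}
Let $X\subset V$ be a maximal set with pairwise distances greater than $r/10$. The balls of radius $r/20$ about the points of $X$ are disjoint, so
\begin{equation}\label{eq:net}
\text{every ball of radius $5R$ contains at most $\Delta$ points of $X$.}
\end{equation}
For each $z\in\Z^2$ choose $\psi(z)\in X$ within distance $r/10$ of $\phi(z)$. The map $\psi$ is at most $M$-to-one, where $M=C\beta(r/10)$, and it sends $*$-adjacent sites to points at distance at most $r/5+C\le r/4$. Call the site $z$ good or bad according as $\psi(z)$ is good or bad.

\medskip\noindent\emph{Large connected sets of bad sites are unlikely.}
For $j\ge1$, let $A_j$ be the event that $(j,0)$ belongs to a finite $*$-connected set of at least $j$ bad sites. Suppose that $A_j$ occurs, and let $S$ be the image of such a set under $\psi$, so that $|S|\ge j/M$. Let $T$ be a maximal subset of $S$ that contains $\psi(j,0)$ and has pairwise distances greater than $2R$. Every point of $S$ is within $2R$ of $T$. It follows that $|T|\ge j/(M\Delta)$, by \eqref{eq:net}, and that $T$ is connected when points at distance at most $5R$ are regarded as adjacent.

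A walk around a spanning tree visits all of $T$ in $2(|T|-1)$ steps. By \eqref{eq:net}, there are therefore at most $\Delta^{2t}$ possible sets $T$ of size $t$. For each of them the balls $B(y,R)$ with $y\in T$ are disjoint, so its points are bad independently. Proposition \ref{prop:local} now gives
\[
\Prob(A_j)\le\sum_{t\ge j/(M\Delta)}\Delta^{2t}\left(\frac1{2\Delta^2}\right)^t\le2^{1-j/(M\Delta)}.
\]
This is summable in $j$. By the Borel--Cantelli lemma, there is almost surely an $m\ge1$ such that no $A_j$ with $j>m$ occurs.

\medskip\noindent\emph{There is an infinite path of good sites.}
Let $F$ consist of the segment $\{0,\ldots,m\}\times\{0\}$ together with all sites that can be reached from it by nearest-neighbour steps onto good sites. Suppose that $F$ is finite. Its exterior boundary consists of bad sites and is $*$-connected by Proposition \ref{prop:planar}. This boundary contains a site $(j,0)$ with $j>m$ and a site $(j',0)$ with $j'<0$, so it has at least $j$ sites. Thus $A_j$ occurs, a contradiction. Hence $F$ is infinite, and by K\H{o}nig's lemma it contains an infinite self-avoiding path. Discarding an initial part, we obtain such a path $z_0,z_1,\ldots$ with every site good.

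\medskip\noindent\emph{The hubs along this path are connected.}
Put $x_i=\psi(z_i)$, and use (a) to choose a hub $h_i\in B(x_i,r/4)$. Since $d_G(x_i,x_{i+1})\le r/4$, both $h_i$ and $h_{i+1}$ lie in $B(x_i,r/2)$, so by (b) they are connected in $\omega\cup\omega'$. As $\psi$ is finite-to-one, there are infinitely many distinct $x_i$, and hence infinitely many distinct $h_i$. They all lie in one component.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:pc}]
Given $\lambda>1$, choose $\eps\in(0,1]$ with $1+3\eps\le\lambda$, and then $k$ such that \eqref{eq:param} holds for all large $r$. The union $\omega\cup\omega'$ is a Bernoulli bond percolation on $G_r$ with parameter at most $\lambda/\beta(r)$, so Proposition \ref{prop:global} gives Theorem \ref{thm:main}. Together with \eqref{eq:lower}, this shows that $1\le\beta(r)p_c(G_r)\le\lambda$ for all large $r$, which is Theorem \ref{thm:pc}.
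\end{proof}

\begin{remark}\label{rem:rate}
We may let $\eps$ and $k$ depend on $r$. Take $\eps=r^{-1/21}$ and $k=\lceil\eps^{-5d}\rceil$. Then $L=O(\eps^{-1}\log r)$, so \eqref{eq:Delta} and $d\ge2$ give
\[
\Delta^4=O\bigl(\eps^{-4d}(\log r)^{4d}\bigr)=o(\eps k),\qquad k^4/\eps=O\bigl(r^{(20d+1)/21}\bigr)=o(r^d).
\]
Thus \eqref{eq:param} holds for all large $r$, and for such $r$ we obtain
\[
1\le\beta(r)\,p_c(G_r)\le1+3r^{-1/21}.
\]
We have not tried to optimize the exponent. Much more precise bounds are known for range-$r$ percolation on $\Z^2$ and $\Z^3$ \cite{FP,Hong}.
\end{remark}

\begin{remark}
Sections \ref{sec:local} and \ref{sec:renorm} use only that $V$ is a metric space in which balls of equal radius have equal size and the conclusions of Lemma \ref{lem:geometry} hold. This is clearly true of $\Z^d$, $d\ge2$, with the distance given by any norm on $\R^d$. Those two sections therefore also prove the theorem of Penrose quoted in the introduction.
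\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica} 2 (1982), 1--7.

\bibitem{Bass} H.~Bass. The degree of polynomial growth of finitely generated nilpotent groups. \emph{Proc. London Math. Soc. (3)} 25 (1972), 603--614.

\bibitem{BJR2} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31 (2007), 3--122.

\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan. Spread-out percolation in $\R^d$. \emph{Random Structures Algorithms} 31 (2007), 239--246.

\bibitem{BrL} E.~Breuillard and E.~Le Donne. On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry. \emph{Proc. Natl. Acad. Sci. USA} 110 (2013), 19220--19226.

\bibitem{CMT} D.~Contreras, S.~Martineau and V.~Tassion. Locality of percolation for graphs with polynomial growth. \emph{Electron. Commun. Probab.} 28 (2023), no.~1, 1--9.

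\bibitem{EH} P.~Easo and T.~Hutchcroft. The critical percolation probability is local. arXiv:2310.10983.

\bibitem{FP} S.~Frei and E.~Perkins. A lower bound for $p_c$ in range-$R$ bond percolation in two and three dimensions. arXiv:1603.04130.

\bibitem{pdim} A.~Georgakopoulos. A notion of dimension based on probability on groups. arXiv:2404.17278.

\bibitem{Gromov} M.~Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES} 53 (1981), 53--78.

\bibitem{Guivarch} Y.~Guivarc'h. Croissance polynomiale et p\'eriodes des fonctions harmoniques. \emph{Bull. Soc. Math. France} 101 (1973), 333--379.

\bibitem{HST} I.~Hartarsky, F.~Severo and A.~Teixeira. Weighted isoperimetry implies percolation. arXiv:2609.07768.

\bibitem{Hong} J.~Hong. An upper bound for $p_c$ in range-$R$ bond percolation in two and three dimensions. arXiv:2107.14173.

\bibitem{Hutchcroft} T.~Hutchcroft. Locality of the critical probability for transitive graphs of exponential growth. \emph{Ann. Probab.} 48 (2020), 1352--1371.

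\bibitem{KKT} D.~R.~Karger, P.~N.~Klein and R.~E.~Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM} 42 (1995), 321--328.

\bibitem{Kesten} H.~Kesten. Asymptotics in high dimensions for percolation. In \emph{Disorder in Physical Systems}, Oxford Univ. Press, 1990, 219--240.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{LX} J.~Liu and K.~Xiang. Countable mixtures in long-range percolation and dimension formulas for groups. arXiv:2612.12489.

\bibitem{Pansu} P.~Pansu. Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es. \emph{Ergodic Theory Dynam. Systems} 3 (1983), 415--445.

\bibitem{Penrose} M.~D.~Penrose. On the spread-out limit for bond and continuum percolation. \emph{Ann. Appl. Probab.} 3 (1993), 253--276.

\bibitem{ST} P.~Spanos and M.~Tointon. Spread-out percolation on transitive graphs of polynomial growth. arXiv:2404.17262.

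\bibitem{Timar} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.

\bibitem{Trofimov} V.~I.~Trofimov. Graphs with polynomial growth. \emph{Math. USSR-Sb.} 51 (1985), 405--417.

\end{thebibliography}

\end{document}
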